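\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\sO}{\mathscr O}
\newcommand{\sM}{\mathscr M}
\newcommand{\sX}{\mathscr X}
\newcommand{\sY}{\mathscr Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\fm}{\mathfrak m}
\newcommand{\D}{\mathsf D}
\newcommand{\fps}{\C\langle\!\langle z\rangle\!\rangle}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ran}{\operatorname{Ran}}

\title[Rings of non-commutative functions on general domains]{Rings of non-commutative functions on general domains and their ideals}
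\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Augat, Martin and Shamovich proved that the analytic non-commutative (NC) functions on a row-ball form a semifir, and asked whether this holds for other operator space balls. We prove that on every uniformly connected NC domain containing the origin, the ring of analytic NC functions is semihereditary and its finitely generated one-sided ideals are closed. The ring is a semifir if the domain is star-shaped, in particular for every operator space ball. It need not be a semifir otherwise.

On matrix convex domains we prove a Bergman Nullstellensatz that uses only finite matrices, which is new even for the row-ball. We also answer two further questions of the same authors. For $d\geq2$ variables, closed right ideals of NC entire functions need not be topologically free, and the NC Poincar\'e problem has a negative answer.
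\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the ideal theory of analytic functions of $d$ non-commuting (NC) matrix variables. In one variable, Helmer proved that finitely generated ideals of entire functions are principal \cite{Helmer}. The non-commutative counterpart of this property is due to Cohn. A ring is a \emph{semifir} if its finitely generated right ideals are free of unique rank, and such a ring has a universal skew field of fractions \cite{Cohn}. A ring is \emph{semihereditary} if its finitely generated one-sided ideals are projective.

Klep, Vinnikov and Vol\v{c}i\v{c} showed that the uniformly analytic NC germs at the origin form a semifir \cite{KVVol}. Augat, Martin and Shamovich then proved a global result: the ring $\sO_d(r)$ of NC functions on the row-ball of radius $r\in(0,\infty]$ that are bounded on smaller balls is a semifir \cite[Theorem 4.3]{AMS}. They also showed that its finitely generated right ideals are closed, and are determined by their directional zeros at matrix \emph{and operator} points \cite[Theorem 4.5]{AMS}. Their proofs use inner--outer factorization in the Fock space, which is specific to row and column balls. In \cite[Section 7]{AMS} they ask three questions.
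\begin{enumerate}
\item Do these theorems hold on the ball of every operator space structure on $\C^d$?
\item Is every closed right ideal of $\sO_d=\sO_d(\infty)$ free, in the sense of completed tensor products?
\item Is every NC function with a compact realization a rational expression in entire NC functions?
\end{enumerate}
The sequel \cite{AMST} also works on row-balls. Kumar and Sampat \cite{KS} factor Schur--Agler functions on more general balls according to their zeros. To our knowledge, the three questions have remained open.

We work on \emph{uniformly connected domains} $\Omega$ (Definition \ref{def:domain}). These are exhausted by bounded NC sets whose points can be joined to the origin by paths of bounded length. No convexity or polynomial approximation is assumed. Write $\sO(\Omega)$ for the ring of NC functions that are bounded on each set of the exhaustion.

\begin{thm*}[Theorems \ref{thm:main} and \ref{thm:semifir}]
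For every uniformly connected domain $\Omega$, the ring $\sO(\Omega)$ is a semihereditary integral domain, and every finitely generated submodule of $\sO(\Omega)^p$ is closed. If $\Omega$ is star-shaped, then $\sO(\Omega)$ is a semifir.
\end{thm*}

The star-shaped case covers all operator space balls, such as the NC polydisk, and all open matrix convex sets containing $0$. For each $d\geq2$ there is a uniformly connected domain whose ring is not a semifir (Example \ref{eg:torus}). So the first conclusion cannot be strengthened to the second in general.

Our next result completes the positive answer to the first question. It also removes the operator points from the Nullstellensatz of \cite{AMS}. Such points are used in the factorization theories of \cite{JMS,KS} as well, whereas Bergman's theorem for free polynomials needs only matrices \cite{HM}.

\begin{thm*}[Theorem \ref{thm:null}]
Let $\Omega$ be matrix convex, $F\in\sO(\Omega)^{p\times q}$ and $h\in\sO(\Omega)^p$. If $\Ran h(X)\subseteq\Ran F(X)$ for every matrix point $X\in\Omega$, then $h=Fg$ for some $g\in\sO(\Omega)^q$.
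\end{thm*}

For the second question, let $\fm$ be the ideal of functions vanishing at $0$.

\begin{thm*}[Theorem \ref{thm:closed} and Example \ref{eg:notfree}]
Let $\Omega$ be star-shaped. A right submodule $J\subseteq\sO(\Omega)^p$ is finitely generated if and only if it is closed and $\dim J/J\fm<\infty$. In that case it is free of rank $\dim J/J\fm$. For $d\geq2$, each $\sO_d(r)$ has a closed right ideal that is not topologically free.
\end{thm*}

The third question has a negative answer for every $d\geq2$ (Theorem \ref{thm:poincare}).

The proofs combine two known tools. One is the free difference quotient, which underlies Taylor's length-one resolution of the free algebra \cite{Taylor}. The other is the exactness of the Haagerup tensor product \cite{Smith,ASS}, which takes the place of the Beurling theorem. Free difference quotients with values in Haagerup products appear, for other purposes, in \cite{Dab}. From \cite{AMS} we take the plan of solving the problem on smaller sets, waiting for a rank to stabilize, and passing to a dense inverse limit as in \cite{Arens}.

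\subsection{Structure of the paper}
Section \ref{sec:prelim} fixes notation and recalls the operator space facts we need. Section \ref{sec:norms} contains the analytic estimates. Section \ref{sec:algebra} proves a division theorem and derives the results on modules. The Nullstellensatz is proved in Section \ref{sec:null}. Section \ref{sec:fields} treats skew fields of fractions, and Section \ref{sec:outlook} lists what is left open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Non-commutative functions}
Give $\bigsqcup_{n\geq1}(\C^{n\times n})^d$ the norm $\|X\|=\max_j\|X_j\|$. An \emph{NC set} $K$ is a subset closed under direct sums, and $K(n)$ is its $n$th level. An \emph{NC function} on $K$ maps $K(n)$ to $\C^{n\times n}$ and respects direct sums and similarities. If the levels are open, a locally bounded NC function is holomorphic on each level \cite[Chapter 7]{KVV}. Put
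\[ K^t=\{X+H:\ X\in K,\ \|H\|<t\}, \]
and write $K\Subset K'$ if $K^t\subseteq K'$ for some $t>0$.

\begin{defn}\label{def:domain}
A \emph{cell} is an NC set $K$ with open levels and $0\in K(1)$ such that, for some $\ell<\infty$, every point of $K$ is joined to $0$ by a path in $K$ of length at most $\ell$. A \emph{uniformly connected domain}, or simply a \emph{domain}, is a set $\Omega=\bigcup_mK_m$ together with a sequence of cells $K_1\Subset K_2\Subset\cdots$. It is \emph{star-shaped} if $sK_m\subseteq K_m$ for all $m$ and all $s\in[0,1]$. The Fr\'echet algebra $\sO=\sO(\Omega)$ consists of the NC functions on $\Omega$ that are bounded on every $K_m$.
\end{defn}

Fix $t_m>0$ with $K_m^{t_m}\subseteq K_{m+1}$. A \emph{cell of $\Omega$} is a cell contained in some $K_m$. If $K$ is one, then so is $K^t$ for small $t$. For a matrix $f$ over $\sO$ let $\|f\|_K=\sup_{X\in K}\|f(X)\|$, and let $\A(K)$ be the completion of $\sO$ in these norms.

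\begin{eg}
Let $\Omega\ni0$ have open levels and be \emph{matrix convex}, that is, closed under direct sums and compressions by isometries. It contains a set $\{\|X\|<\delta\}$, since every $X$ is the average of $2d$ tuples, each having one normal entry of norm at most $2d\|X\|$ and all other entries zero. Hence the matrix convex cells
\[ K_m=\{X\in\tfrac m{m+1}\Omega:\ \|X\|<m\} \]
make $\Omega$ a star-shaped domain. We always use this exhaustion for matrix convex sets. For an operator space ball it gives the ring in the first question above, and for a row-ball it gives $\sO_d(r)$. A star-shaped example that is not convex is $\{\|X_1X_2-X_2X_1\|<1\}$, exhausted in the same way.
\end{eg}

We use the difference-differential calculus of \cite[Chapter 2]{KVV}. For $f\in\sO$ and $X,Y\in\Omega$, the linear maps $\Delta_jf(X,Y)$ are determined by
\[ f\begin{pmatrix}X&B\\0&Y\end{pmatrix}=\begin{pmatrix}f(X)&\sum_j\Delta_jf(X,Y)[B_j]\\0&f(Y)\end{pmatrix} \]
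whenever the argument lies in $\Omega$. They respect direct sums and intertwinings in $X$ and in $Y$ separately. The derivative of $f$ at $X$ is $B\mapsto\sum_j\Delta_jf(X,X)[B_j]$. For a single matrix $B$,
\begin{align}
\Delta_j(fg)(X,Y)[B]&=f(X)\,\Delta_jg(X,Y)[B]+\Delta_jf(X,Y)[B]\,g(Y),\label{leib}\\
f(X)B-Bf(Y)&=\textstyle\sum_j\Delta_jf(X,Y)[X_jB-BY_j],\label{diff}\\
\|\Delta_jf(X,Y)[B]\|&\leq t^{-1}\|f\|_{K^t}\|B\|\qquad(X,Y\in K).\label{cauchy}
\end{align}
The same formulas hold for matrices over $\sO$. Fix $j$ and $X\in\Omega(n)$. The rule $\eta f^X_{ab}(Y)=e_a^*\Delta_jf(X,Y)[e_b\eta]$, for row vectors $\eta$, defines functions $f_{ab}^X\in\sO$, and
\begin{equation}\label{slice}
\Delta_jf(X,Y)[B]=\sum_{a,b=1}^ne_ae_b^*\,B\,f^X_{ab}(Y).
\end{equation}
Similarly, $(S_jf)(X)\xi=\Delta_jf(X,0)[\xi]$ defines $S_jf\in\sO$. By \eqref{cauchy}, $S_j$ extends to a bounded map $\A(K^t)\to\A(K)$. By \eqref{diff},
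\begin{equation}\label{shift}
f=f(0)+\sum_j(S_jf)z_j,
\end{equation}
where the $z_j$ are the coordinate functions. Iteration gives
\begin{equation}\label{taylor}
f=\sum_{|w|<k}\hat f_wz^w+\sum_{|w|=k}f_wz^w,\qquad \hat f_w\in\C,\quad f_w\in\sO.
\end{equation}
The Taylor coefficients $\hat f_w$ are continuous for each $\|\cdot\|_K$, and the levels of $K$ are connected. We may therefore regard every $\A(K)$ as a subalgebra of the ring $\fps$ of free formal power series. Then $\sO=\bigcap_m\A(K_m)$, and $\sO$ is an integral domain.

Let $\fm=\{f\in\sO:f(0)=0\}$. By \eqref{taylor}, $\fm^k$ consists of the functions vanishing to order $k$ at $0$. For a right submodule $J\subseteq\sO^p$ we have $J\fm^k=\sum_{|w|=k}Jz^w$. So if $J/J\fm$ is finite dimensional, then so is $J/J\fm^k$.

The map $f\mapsto f(X^{\mathrm t})^{\mathrm t}$ is an anti-isomorphism onto the ring of the transposed domain. It therefore suffices to treat right modules.

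\subsection{The Haagerup tensor product}
Our reference is \cite[Section 1.5]{BLM}. For a row $a$ over an operator space $\sX$ and a column $b$ over an operator space $\sY$, write $a\odot b=\sum_ia_i\otimes b_i$. The space $\sX\otimes_h\sY$ is the completion of $\sX\otimes\sY$ in the norm $\|u\|_h=\inf\{\|a\|\|b\|:u=a\odot b\}$. Completely bounded maps on the factors induce bounded maps on the product. If $V\subseteq\sX$ and $W\subseteq\sY$ are closed subspaces, then $V\otimes_hW\subseteq\sX\otimes_h\sY$ isometrically.

Usually $\sX$ will be a space of columns of length $p$, and $\sY$ a space of rows of length $q$. Then $a$ and $b$ are matrices of sizes $p\times r$ and $r\times q$. A \emph{matrix over} $V\subseteq\sX$ means a matrix with columns in $V$. A matrix over $W\subseteq\sY$ means one with rows in $W$.

\begin{lem}[Haagerup]\label{lem:haag}
Suppose that the matrix norms of $\sX$ are $\sup_\sigma\|\sigma(\cdot)\|$ and those of $\sY$ are $\sup_\tau\|\tau(\cdot)\|$. Here $\sigma$ and $\tau$ range over families of operator-valued linear maps that are closed under finite direct sums, up to unitary equivalence. Then
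\[ \|a\odot b\|_h=\sup\Big\{\Big\|\sum_i\sigma(a_i)B\tau(b_i)\Big\|:\ \sigma,\ \tau,\ \|B\|<1\Big\}. \]
\end{lem}
\begin{proof}
For operators $a_i,b_i$ on a Hilbert space, $\|\sum a_i\otimes b_i\|_h$ is the completely bounded norm of $B\mapsto\sum a_iBb_i$ \cite[Theorem 4.3]{Smith}. Apply this to the embeddings $\bigoplus\sigma$ and $\bigoplus\tau$, and compress to finitely many summands.
\end{proof}

The next lemma is a form of the slice map results of \cite{Smith,ASS}.

\begin{lem}\label{lem:split}
Let $V\subseteq\sX$ and $W\subseteq\sY$ be closed subspaces of complete operator spaces. Suppose that $u\in\sX\otimes_h\sY$ satisfies $(\lambda\otimes\mu)u=0$ for all $\lambda\in V^\perp$ and $\mu\in W^\perp$. Then $u=\omega+\omega'$, where
\[ \omega\in V\otimes_h\sY,\qquad \omega'\in\sX\otimes_hW,\qquad \|\omega'\|_h\leq2\|u\|_h. \]
Moreover, $(V\otimes_h\sY)\cap(\sX\otimes_hW)=V\otimes_hW$.
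\end{lem}
\begin{proof}
Write $u=a\odot b$ with $\|a\|\|b\|\leq2\|u\|_h$, where $a$ and $b$ are an infinite row and column that are norm limits of their truncations \cite[Proposition 1.5.6]{BLM}. This convergence property is preserved by a change of orthonormal basis in $\ell^2$. Thus $u=\sum_iac_i\otimes c_i^*b$ for every orthonormal basis $(c_i)$.

Let $\cH_0=\{c\in\ell^2:ac\in V\}$. The vectors $c_\lambda=(\overline{\lambda(a_i)})_i$, for $\lambda\in V^\perp$, are dense in $\cH_0^\perp$. By hypothesis $c_\lambda^*b=(\lambda\otimes\id)u\in W$. Hence $c^*b\in W$ for all $c\in\cH_0^\perp$. Choose the basis adapted to $\cH_0\oplus\cH_0^\perp$, and split the sum accordingly.

For the last assertion, apply the first in $V\otimes_h\sY$ with the subspaces $0$ and $W$.
\end{proof}

\section{Norms on rings of analytic NC functions}\label{sec:norms}

Connectedness enters the estimates through a Schwarz lemma that is uniform in the level.

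\begin{lem}\label{lem:schwarz}
For a cell $K$ and $t>0$ there is $\theta<1$ with the following property, for all $n$ and $k$. If $g$ is a matrix-valued holomorphic function on $K^t(n)$ with $\|g\|\leq1$ and $g(Y)=O(\|Y\|^k)$ at $0$, then $\|g\|\leq\theta^k$ on $K(n)$.
\end{lem}
\begin{proof}
For $X\in K(n)$ let $M(X,\rho)=\sup_{\|H\|\leq\rho}\|g(X+H)\|$. The Schwarz lemma on complex lines gives $M(0,t/4)\leq4^{-k}$. The three circles theorem gives $M(X,t/2)\leq M(X,t/4)^{1/2}$. Thus $M(X',t/4)\leq M(X,t/4)^{1/2}$ whenever $X,X'\in K(n)$ and $\|X-X'\|\leq t/4$. Every point of $K(n)$ is reached from $0$ in $N=\lceil4\ell/t\rceil$ such steps. Take $\theta=4^{-2^{-N}}$.
\end{proof}

\begin{lem}\label{lem:runge}
Let $\Omega$ be star-shaped, and put $f_s(X)=f(sX)$. For $f\in\sO$, the map $s\mapsto f_s$ is real analytic from $[0,1]$ to each $\A(K_m)$. Free polynomials are dense in $\sO$.
\end{lem}
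\begin{proof}
For $s$ in a connected complex neighbourhood of $[0,1]$ we have $sK_m\subseteq K_{m+1}$. On this neighbourhood, $s\mapsto f_s$ is holomorphic with values in the bounded functions on $K_m$. Its Taylor coefficients at $0$ are polynomials. By the identity theorem, all its values lie in the closure of the polynomials.
\end{proof}

For $u=a\odot b$ write $u(X,Y)[B]=\sum_ia_i(X)Bb_i(Y)$. By Lemma \ref{lem:haag}, this extends to $u\in\A(K)\otimes_h\A(K)$, and
\begin{equation}\label{hnorm}
\|u\|_h=\sup\{\|u(X,Y)[B]\|:\ X,Y\in K,\ \|B\|<1\}.
\end{equation}
We now show that difference quotients are such tensors, even when polynomials are not dense.

\begin{prop}\label{prop:partial}
Let $K$ be a cell of $\Omega$ and $f\in\sO$. There is a unique $\partial_jf\in\A(K)\otimes_h\A(K)$ such that $(\partial_jf)(X,Y)=\Delta_jf(X,Y)$ for all $X,Y\in K$.
\end{prop}
\begin{proof}
Uniqueness follows from \eqref{hnorm}. Choose $t$ such that $K^{2t}$ is a cell of $\Omega$, and put $C=t^{-1}\|f\|_{K^{2t}}$. Give $\sO$ the matrix norms $\|\cdot\|_{K^t}$. Fix $k$, and let $\kappa$ be the map onto the quotient operator space $\sO/\fm^k$. By \eqref{taylor} and \eqref{leib}, there is an algebraic tensor $v\in\sO\otimes\sO$ with
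\begin{equation}\label{jet}
\Delta_jf(X,Y)[B]=v(X,Y)[B]+\sum_{|w|=k}\Delta_jf_w(X,Y)[B]\,Y^w.
\end{equation}

Fix $X\in K^t(n)$, and put $v_X=\sum e_ae_b^*\otimes f^X_{ab}\in\C^{n\times n}\otimes\sO$ as in \eqref{slice}. Lemma \ref{lem:haag} and \eqref{cauchy}, applied at direct sums of copies of $X$, give $\|v_X\|_h\leq C$. By \eqref{jet}, and \eqref{slice} for the $f_w$, we have $(\id\otimes\kappa)v_X=(\ev_X\otimes\kappa)v$. Thus $\|(\ev_X\otimes\kappa)v\|_h\leq C$ for every $X\in K^t$. Lemma \ref{lem:haag} now gives $\|(\id\otimes\kappa)v\|_h\leq C$.

Write $(\id\otimes\kappa)v=a\odot b$ almost optimally, and lift the column $b$ to $\sO$. This produces $u\in\sO\otimes\sO$ with $\|u\|_h\leq C+1$ and $u-v\in\sO\otimes\fm^k$. For $X\in K$ and $\|B\|<1$, the function
\[ Y\mapsto\Delta_jf(X,Y)[B]-u(X,Y)[B] \]
is bounded by $2C+1$ on the relevant level of $K^t$, and it vanishes to order $k$ at $0$. By Lemma \ref{lem:schwarz} it is bounded by $(2C+1)\theta^k$ on $K$. By \eqref{hnorm}, the tensors $u$ converge in $\A(K)\otimes_h\A(K)$ as $k\to\infty$. Their limit is $\partial_jf$.
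\end{proof}

These tensors are compatible with restriction to smaller cells. In particular, for continuous functionals $\lambda$ and $\mu$, the slices $(\lambda\otimes\id)\partial_jf$ and $(\id\otimes\mu)\partial_jf$ lie in $\bigcap_m\A(K_m)=\sO$. By \eqref{cauchy}, $\partial_j$ extends to a bounded map $\A(K^t)\to\A(K)\otimes_h\A(K)$. It satisfies
\[ \partial_j(fg)=f\cdot\partial_jg+\partial_jf\cdot g,\qquad\text{where }\ f\cdot(a\otimes b)\cdot g=fa\otimes bg. \]
Define $\mult(a\otimes b)=ab$ and $\D_j(a\otimes b)=az_j\otimes b-a\otimes z_jb$, so that $\mult\circ\D_j=0$. For $F\in\sO^{p\times q}$ we regard $\partial_jF$ as an element of $\A(K)^p\otimes_h\A(K)^{1\times q}$. Then \eqref{diff} reads
\begin{equation}\label{fund}
F\odot I_q-I_p\odot F=\sum_j\D_j\partial_jF.
\end{equation}

The estimate for $\partial_j$ requires a larger cell. We avoid this loss in the first tensor factor by changing the norm. Fix $K$ and $t$ such that $K^{2t}$ is a cell of $\Omega$. A \emph{chain} is a block upper bidiagonal tuple $Z$ whose diagonal blocks lie in $K^t$ and whose superdiagonal blocks have norm less than $t$. Thus $Z\in K^{2t}$. Let $\iota_Z$ be the inclusion of the last block. For a matrix $f$ over $\sO$, put
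\[ \|f\|_*=\sup_Z\|f(Z)\iota_Z\|,\qquad\text{so that}\qquad\|f\|_{K^t}\leq\|f\|_*\leq\|f\|_{K^{2t}}. \]
Let $\A_*$ be the operator space obtained by completing $\sO$ in these norms.

\begin{lem}\label{lem:chain}
Right multiplication by $z_j$ is completely bounded on $\A_*$. For $h\in\sO^{p\times q}$,
\[ \|\partial_jh\|_{\A_*^p\otimes_h\A(K^t)^{1\times q}}\leq t^{-1}\|h\|_*. \]
\end{lem}
\begin{proof}
The operator $Z_j\iota_Z$ is uniformly bounded and has range in the last two blocks. The penultimate block column of $f(Z)$ is $f(Z')\iota_{Z'}$ followed by a zero block, where $Z'$ is $Z$ with its last block deleted. This proves the first claim.

Given two chains, align their last blocks and take the blockwise direct sum. The result is a chain, so Lemma \ref{lem:haag} applies to the maps $f\mapsto f(Z)\iota_Z$. The norm in question is therefore the supremum of $\|\Delta_jh(Z,Y)[\iota_ZB]\|$ over chains $Z$, points $Y\in K^t$ and $\|B\|<1$. Extend $Z$ to a chain $Z^+$ by appending the diagonal block $Y$, with superdiagonal block $tB$ in the $j$th coordinate and $0$ in the others. Then $t\Delta_jh(Z,Y)[\iota_ZB]$ is a submatrix of $h(Z^+)\iota_{Z^+}$.
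\end{proof}

\section{Algebraic properties of the rings $\sO(\Omega)$}\label{sec:algebra}

\subsection{Division}
Keep $K$, $t$ and $\|\cdot\|_*$ as above. Let $J\subseteq\sO^p$ be a right submodule, and let $V$ be its closure in $\A_*^p$. Let $J_k$ be the intersection of $J$ with the closure of $J\fm^k$ in $\A_*^p$.

\begin{lem}\label{lem:key}
There are $C<\infty$ and $\theta<1$, independent of $k$ and $q$, with the following property. Every $p\times q$ matrix $h$ over $J_k$ equals $\mult(v)$ for some $v\in V\otimes_h\A(K)^{1\times q}$ with $\|v\|_h\leq C\theta^k\|h\|_*$.
\end{lem}
\begin{proof}
Let $W$ be the closure of $(\fm^k)^{1\times q}$ in $\A(K^t)^{1\times q}$. By Lemma \ref{lem:schwarz}, the restriction map $W\to\A(K)^{1\times q}$ has completely bounded norm at most $\theta^k$. Note that $h$ is a matrix over $W$.

If $h=\sum_{|w|=k}h_wz^w$ with each $h_w$ a matrix over $J$, then
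\[ \partial_jh=\sum_wh_w\cdot\partial_j(z^wI_q)+\sum_w\partial_jh_w\cdot z^w\ \in\ V\otimes_h\A(K^t)^{1\times q}+\A_*^p\otimes_hW. \]
So $\partial_jh$ satisfies the hypothesis of Lemma \ref{lem:split}. By the continuity in Lemma \ref{lem:chain}, this remains true for every $h$ over $J_k$. Hence $\partial_jh=\omega_j+\omega_j'$, where $\omega_j\in V\otimes_h\A(K^t)^{1\times q}$, $\omega_j'\in\A_*^p\otimes_hW$ and $\|\omega_j'\|_h\leq2t^{-1}\|h\|_*$.

Restrict the second factor to $K$. By \eqref{fund} we may define
\[ v=h\odot I_q-\sum_j\D_j\omega_j=I_p\odot h+\sum_j\D_j\omega_j'. \]
The first expression shows that $v\in V\otimes_h\A(K)^{1\times q}$ and $\mult(v)=h$. The second gives the estimate, because $\D_j$ is bounded on $\A_*^p\otimes_h\A(K)^{1\times q}$ independently of $q$, by Lemma \ref{lem:chain}.
\end{proof}

\begin{thm}\label{thm:division}
Let $K\Subset K'$ be cells of $\Omega$, and let $J\subseteq\sO^p$ be a right submodule with $\dim J/J\fm<\infty$. There are a finite matrix $F_0$ over $J$ and a constant $C$ such that every matrix $h$ over the closure of $J$ in $\A(K')^p$ can be written as
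\[ h=F_0g,\qquad g\text{ a matrix over }\A(K),\qquad\|g\|_K\leq C\|h\|_{K'}. \]
If $J=F\sO^q$, one can take $F_0=F$.
\end{thm}
\begin{proof}
Choose $t$ with $K^{2t}\subseteq K'$. Choose $k$ so that the factor $C\theta^k$ in Lemma \ref{lem:key} is less than $1/6$. Let $\nu=\dim J/J_k<\infty$.

Give the finite dimensional space $(J/J_k)^{1\times\nu}$ the quotient norm induced by $\|\cdot\|_*$. Its closed unit ball lies in the convex hull of finitely many points of norm less than $2$. Lift these points to $p\times\nu$ matrices $w_1,\dots,w_r$ over $J$ with $\|w_i\|_*<2$, and put $F_0=(w_1,\dots,w_r)$. We claim that every matrix $h$ over $J$ can be written as
\begin{equation}\label{step}
h=F_0c+h',\qquad\|c\|\leq\|h\|_*,\quad\|h'\|_*\leq3\|h\|_*,
\end{equation}
with $c$ a scalar matrix and $h'$ a matrix over $J_k$. Normalize $\|h\|_*=1$, and add zero columns if necessary. After multiplying $h$ on the right by a scalar unitary, we may assume that all columns after the first $\nu$ lie in $J_k$. The first $\nu$ columns agree modulo $J_k$ with a convex combination of the $w_i$. This proves \eqref{step}.

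Let $\sY=\A(K)^{1\times s}$, for any $s$. Consider $u=h\odot b$, with $h$ over $J$ and $b$ over $\sY$. By \eqref{step} and Lemma \ref{lem:key}, $h=F_0c+\mult(v)$ with $\|v\|_h\leq\frac12\|h\|_*$. Therefore
\[ \mult(u)=F_0cb+\mult(v\cdot b),\qquad\|cb\|_K\leq\|h\|_*\|b\|_K,\quad\|v\cdot b\|_h\leq\tfrac12\|h\|_*\|b\|_K. \]
Every $u\in V\otimes_h\sY$ with $\|u\|_h<1$ is a sum of such tensors $h\odot b$ with $\sum\|h\|_*\|b\|_K<1$. So $\mult(u)=F_0g+\mult(u')$, where $\|g\|_K<1$, $u'\in V\otimes_h\sY$ and $\|u'\|_h<1/2$. Iterating, we obtain $\mult(u)=F_0g$ with $\|g\|_K\leq2$.

The theorem follows by taking $u$ to be a multiple of $h\odot I$. If $J=F\sO^q$, then $\dim J/J\fm\leq q$, and $F_0$ is a right multiple of $F$.
\end{proof}

The next proposition is used both for the main theorem and for the Nullstellensatz.

\begin{prop}\label{prop:R}
Let $F\in\sO^{p\times q}$, let $K\Subset K'$ be cells of $\Omega$, and let $V$ be the closure of $F\sO^q$ in $\A(K')^p$. Let $\Lambda$ be a set of bounded functionals on $\A(K')^p$ whose common kernel in $\sO^p$ is contained in $V$. Let $W$ be the closure in $\A(K)^{1\times q}$ of the left $\sO$-module generated by the rows of $F$ and the slices
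\[ (\lambda\otimes\id)\partial_jF,\qquad\lambda\in\Lambda,\quad1\leq j\leq d. \]
Then $FR=F$ for some $q\times q$ matrix $R$ with rows in $W$.
\end{prop}
\begin{proof}
Put $\sX=\A(K')^p$ and $\sY=\A(K)^{1\times q}$. For $\mu\in W^\perp$, the element $(\id\otimes\mu)\partial_jF$ lies in $\sO^p$ and is annihilated by $\Lambda$. It therefore lies in $V$. By Lemma \ref{lem:split}, $\partial_jF=\omega_j+\omega_j'$ with $\omega_j\in V\otimes_h\sY$ and $\omega_j'\in\sX\otimes_hW$. By \eqref{fund},
\[ v=F\odot I_q-\sum_j\D_j\omega_j=I_p\odot F+\sum_j\D_j\omega_j' \]
belongs to $(V\otimes_h\sY)\cap(\sX\otimes_hW)=V\otimes_hW$, and $\mult(v)=F$. Thus $F=\sum_na_nb_n$, with finite matrices $a_n$ over $V$ and $b_n$ over $W$ such that $\sum\|a_n\|_{K'}\|b_n\|_K<\infty$. Theorem \ref{thm:division} gives $a_n=Fg_n$ with $\|g_n\|_K\leq C\|a_n\|_{K'}$. Take $R=\sum_ng_nb_n$.
\end{proof}

\subsection{Finitely generated modules}

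\begin{thm}\label{thm:main}
Let $\Omega$ be a domain and $F\in\sO^{p\times q}$. There is an idempotent $E\in\sO^{q\times q}$ such that the kernel of $F$ on $\sO^q$ is $E\sO^q$, and its kernel on $\A(K_m)^q$ is $E\A(K_m)^q$ for all large $m$. The module $F\sO^q$ is projective and closed. In particular, $\sO(\Omega)$ is semihereditary.
\end{thm}
\begin{proof}
Let $N_m=\{g\in\A(K_m)^q:Fg=0\}$. The spaces $N_m(0)=\{g(0):g\in N_m\}\subseteq\C^q$ decrease, so they are constant for $m\geq m_0$, say. We first show that
\begin{equation}\label{formal}
N_{m_0+1}\subseteq N_m\,\fps\qquad(m>m_0).
\end{equation}
Choose a matrix $G$ over $N_m$ such that the columns of $G(0)$ span $N_{m_0}(0)$. The algebra $\mathcal B=\bigcup_{0<t<t_{m_0}}\A(K_{m_0}^t)$ lies between $\A(K_{m_0+1})$ and $\A(K_{m_0})$, and it is invariant under the $S_j$. If $g\in\mathcal B^q$ and $Fg=0$, then \eqref{shift} gives $g=Gc+\sum_jg_jz_j$ with $c$ constant and $g_j\in\mathcal B^q$. Since $\sum_j(Fg_j)z_j=0$, each $Fg_j$ is zero. Repeating this for the $g_j$ proves \eqref{formal}.

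For $m>m_0$, consider the closed set
\[ \mathcal E_m=\{E\in\A(K_m)^{q\times q}:\ FE=0,\ \ Eg=g\text{ for all }g\in N_{m_0+1}\}. \]
To see that it is not empty, apply Proposition \ref{prop:R} with $K=K_m$, $K'=K_{m+1}$ and $\Lambda=V^\perp$. If $g\in N_{m+2}$, then $F\cdot\partial_jg+\partial_jF\cdot g=0$. Each $\lambda\in\Lambda$ annihilates the first factor of $F\cdot\partial_jg$, so $((\lambda\otimes\id)\partial_jF)\,g=0$. Hence $Wg=0$, and $Rg=0$. By \eqref{formal}, $I-R\in\mathcal E_m$.

Any $E,E'\in\mathcal E_m$ satisfy $EE'=E'$. In particular they are idempotents, and
\[ E'=E+EE'(I-E). \]
Fix $E\in\mathcal E_{m+1}\subseteq\mathcal E_m$. Then $E+ET(I-E)\in\mathcal E_{m+1}$ for all $T\in\sO^{q\times q}$. Letting $T$ tend to $E'$ shows that $\mathcal E_{m+1}$ is dense in $\mathcal E_m$. Choose $E_m\in\mathcal E_m$ inductively with $\|E_{m+1}-E_m\|_{K_m}<2^{-m}$. The limit $E$ lies in every $\mathcal E_m$, so it has entries in $\sO$ and the stated properties. Thus $F\sO^q\cong(I-E)\sO^q$ is projective.

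Finally, let $h$ lie in the closure of $F\sO^q$. By Theorem \ref{thm:division}, $h=Fg_m$ with $g_m\in\A(K_m)^q$, for every $m$. The series $g=(I-E)g_m$ does not depend on $m>m_0$. So $g\in\sO^q$ and $h=Fg$.
\end{proof}

\begin{thm}\label{thm:semifir}
If $\Omega$ is star-shaped, then every finitely generated submodule of $\sO^p$ is free, and $\sO(\Omega)$ is a semifir.
\end{thm}
\begin{proof}
By Theorem \ref{thm:main}, it suffices to show that an idempotent $E\in\sO^{q\times q}$ is similar over $\sO$ to $E(0)$. We use Kato's transport equation \cite[Section II.4.2]{Kato}. With $E_s$ as in Lemma \ref{lem:runge}, and a dot denoting $d/ds$, solve
\[ \dot U_s=(\dot E_sE_s-E_s\dot E_s)U_s,\qquad U_0=I, \]
in each Banach algebra $\A(K_m)^{q\times q}$. The solutions are invertible, and they agree by uniqueness. Hence $U_1\in\GL_q(\sO)$. The identities $\dot E_s=\dot E_sE_s+E_s\dot E_s$ and $E_s\dot E_sE_s=0$ show that $U_s^{-1}E_sU_s$ is constant. So $U_1^{-1}EU_1=E(0)$. Evaluation at $0$ shows that ranks are unique.
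\end{proof}

For a general domain, Theorem \ref{thm:main} shows that $\sO(\Omega)$ is a semifir exactly when its finitely generated projective modules are free. Topology can prevent this.

\begin{eg}\label{eg:torus}
Let $d\geq2$ and $\Sigma=\{(u-1,v-1,0,\dots,0):|u|=|v|=1\}$. Let $\Sigma_{\rm nc}$ be the set of finite direct sums of points of $\Sigma$. For $0<s<1/2$, the set $\Omega=\Sigma_{\rm nc}^s$ is a domain, exhausted by the cells $\Sigma_{\rm nc}^{s_m}$ with $s_m\uparrow s$. The functions $u=1+z_1$ and $v=1+z_2$ are invertible in $\sO(\Omega)$.

Choose a continuous projection-valued map $e_0:\Sigma\to\C^{2\times2}$ whose range is a non-trivial line bundle on the torus. Approximate it within $1/100$ by a matrix $e$ of linear combinations of the monomials $u^av^b$, $a,b\in\mathbb Z$. If $s$ is small, then $e(X)$ is within $1/50$ of an orthogonal projection for every $X\in\Omega$. Therefore
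\[ E=\frac1{2\pi i}\int_{|\zeta-1|=1/2}(\zeta-e)^{-1}\,d\zeta \]
is an idempotent over $\sO(\Omega)$, and $\|E-e_0\|<1$ on $\Sigma$. The range bundles of $E|_\Sigma$ and $e_0$ are thus isomorphic. A basis of $E\sO^2$ would trivialize them. So $E\sO^2$ is not free, and $\sO(\Omega)$ is not a semifir, since finitely generated submodules of free modules over a semifir are free \cite[Theorem 2.3.1]{Cohn}.
\end{eg}

\subsection{Closed submodules}

\begin{thm}\label{thm:closed}
Let $\Omega$ be star-shaped. A right submodule $J\subseteq\sO^p$ is finitely generated if and only if it is closed and $\dim J/J\fm<\infty$. It is then free of rank $\dim J/J\fm$.
\end{thm}
\begin{proof}
In view of Theorems \ref{thm:main} and \ref{thm:semifir}, we need only show that a closed $J$ with $\dim J/J\fm<\infty$ is finitely generated. Let $\sO_m$ be the ring of the star-shaped domain $K_m^{t_m}$, exhausted by the $K_m^t$ with $t\uparrow t_m$. Let $\fm_m$ be its ideal of functions vanishing at $0$. By Lemma \ref{lem:runge}, $\A(K_{m+1})\subseteq\sO_m\subseteq\A(K_m)$.

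By Theorem \ref{thm:division}, the $\sO_m$-module $J\sO_m$ generated by $J$ is finitely generated. So it has a basis, which we write as a $p\times r_m$ matrix $G_m$. Since $J\sO_m=J+J\fm_m$, we have $r_m\leq\dim J/J\fm$. Since $G_{m+1}$ also generates $J\sO_m$, we have $r_m\leq r_{m+1}$. Thus $r_m=r$ is constant for large $m$. For such $m$, $G_{m+1}=G_mT_m$, where $T_m\in\sO_m^{r\times r}$ has a right inverse. Then $T_m(0)$ is invertible, so $T_m$ is invertible over $\fps$, and hence over $\sO_m$.

We approximate $T_m$ as in \cite[Lemma 3.6]{AMS}. Dilation joins $T_m$ to a constant matrix in $\GL_r(\A(K_m))$. So $T_m$ is a product of exponentials in this group, and hence a limit of elements of $\GL_r(\sO)$. Multiplying the bases successively by such elements, we arrange that $\|T_m-I\|_{K_m}<2^{-m}$.

The product $\Pi_m=T_mT_{m+1}\cdots$ now converges in $\GL_r(\A(K_m))$, and $G=G_m\Pi_m$ does not depend on $m$. The columns of $G$ lie in $\sO^p$ and in the $\|\cdot\|_{K_m}$-closure of $J$ for all $m$. So they lie in $J$. Each $h\in J$ is uniquely $G_mc_m$ with $c_m\in\sO_m^r$, and $c_m=T_mc_{m+1}$. Thus $c=\Pi_m^{-1}c_m$ does not depend on $m$. It follows that $c\in\sO^r$ and $h=Gc$.
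\end{proof}

A right module is \emph{topologically free} if it is isomorphic to a completed projective tensor product $\mathscr V\widehat\otimes\sO$, where $\mathscr V$ is a complete locally convex space. Closedness alone does not imply this.

\begin{eg}\label{eg:notfree}
Let $d\geq2$ and $\sO=\sO_d(r)$. Choose a strictly increasing sequence $0<s_k\uparrow r$, and put $\alpha_k=(s_k,0,\dots,0)$. Consider the closed ideal
\[ J=\{f\in\sO:\ f(\alpha_k)=0\text{ for all }k\}. \]
Suppose that $J$ is topologically free. Then $\id\otimes\ev_0$ gives a continuous projection $\Pi$ of $J$ whose kernel is the closure of $J\fm$. By continuity, $\|\Pi f\|_{K_1}\leq C\|f\|_{K_m}$ for some $m$ and $C$.

Choose $k$ with $s_k>\|z_1\|_{K_m}$. Choose $\varphi$ holomorphic on the disk of radius $r$, vanishing at $s_i$ for all $i\neq k$ but not at $s_k$. Then $f=\varphi(z_1)z_2\in J$, and
\[ \varphi(z_1)\big(1-(z_1/s_k)^n\big)z_2\in J\fm \]
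converges to $f$ in $\|\cdot\|_{K_m}$. So $\Pi f=0$, and $f$ lies in the closure of $J\fm$ in $\sO$. However, the continuous functional $g\mapsto(S_2g)(\alpha_k)$ vanishes on $J\fm$ and takes the value $\varphi(s_k)\neq0$ at $f$. This is a contradiction.

The same argument applies to any completed tensor product on which $\id\otimes\ev_0$ is continuous.
\end{eg}

\section{A Nullstellensatz at the finite levels}\label{sec:null}

Bergman's argument compresses an operator zero to a finite dimensional subspace \cite{HM}. For analytic functions this gives only approximate zeros. We correct them by a contraction argument, using Proposition \ref{prop:R} to invert the derivative. First we must choose the cell with care.

\begin{lem}\label{lem:radius}
Let $J=F\sO^q\subseteq\sO^p$, and fix $m$. For $0<t<t_m$, let $J^{[t]}$ be the closure of $J$ in $\sO^p$ for the norm $\|\cdot\|_{K_m^t}$. Then $J^{[t]}$ is constant for small $t$.
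\end{lem}
\begin{proof}
The modules $J^{[t]}$ increase as $t\downarrow0$. Let $\tilde J$ be their union. If $h\in J^{[t]}$, then Theorem \ref{thm:division} gives $h=Fg$ with $g\in\A(K_m^{t/2})^q$. By \eqref{shift},
\[ h-Fg(0)=\sum_j(FS_jg)z_j. \]
Here $FS_jg=S_j(h-Fg(0))$ lies in $\sO^p\cap F\A(K_m^{t/4})^q\subseteq\tilde J$. Thus $\dim\tilde J/\tilde J\fm\leq q$.

By Theorem \ref{thm:division}, there is a finite matrix $F_0$ over $\tilde J$ whose columns generate an $\A(K_{m+1})$-module containing $\tilde J$. These columns lie in a single $J^{[t_0]}$. Hence $\tilde J=J^{[t_0]}$.
\end{proof}

\begin{thm}\label{thm:null}
Let $\Omega$ be matrix convex, $F\in\sO^{p\times q}$ and $h\in\sO^p\setminus F\sO^q$. Then there are $n<\infty$, $X\in\Omega(n)$ and $y\in\C^{1\times pn}$ such that $yF(X)=0$ and $yh(X)\neq0$.
\end{thm}
\begin{proof}
We may assume that $J=F\sO^q$ is non-zero. By Theorem \ref{thm:semifir}, we may also assume that the columns of $F$ are a basis of $J$. By Theorem \ref{thm:main} we can choose $m$ such that $F$ is injective on $\A(K_m)^q$ and $h$ is not in the $\|\cdot\|_{K_m}$-closure of $J$. Lemma \ref{lem:radius} gives matrix convex cells $K=K_m^t$ and $K'=K_m^{2t}$ for which the two closures of $J$ in $\sO^p$ coincide.

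Let $\Lambda$ consist of the $\|\cdot\|_K$-bounded functionals that vanish on $J$. Proposition \ref{prop:R} applies, and injectivity forces $R=I$. So there are $\lambda_1,\dots,\lambda_r\in\Lambda$, indices $j_1,\dots,j_r$, and $c_0\in\sO^{q\times p}$, $c_1,\dots,c_r\in\sO^q$ such that
\begin{equation}\label{jacobian}
\Big\|I-c_0F-\sum_{i=1}^rc_i\,(\lambda_i\otimes\id)\partial_{j_i}F\Big\|_K<\frac14.
\end{equation}
Choose also $\lambda_0\in\Lambda$ with $\lambda_0(h)\neq0$.

\emph{Approximate zeros.} Embed $\A(K)$ in the $C^*$-algebra $\prod_{Y\in K}\C^{n(Y)\times n(Y)}$, where $n(Y)$ is the size of $Y$. Each of the $p$ components of each $\lambda_i$ extends to this algebra, and is a matrix coefficient of a unital $*$-representation. Let $\pi$ be the direct sum of these representations. We obtain vectors $\xi_0,\dots,\xi_r$ and one row $y$ of $p$ bounded functionals with
\[ \lambda_i(a)=y\,\pi(a)\xi_i\qquad(a\in\sO^p,\ 0\leq i\leq r). \]
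Let $\cH_n$ be the span of the vectors $\pi(z^w)\xi_i$ with $|w|\leq n$, and let $\cH$ be the closure of $\bigcup_n\cH_n$. By Lemma \ref{lem:runge}, $\cH$ is invariant under $\pi(\sO)$. Write $\rho(f)=\pi(f)|_\cH$. Then $y\rho(F)=0$, because the $\lambda_i$ vanish on $J$. Also $y\rho(h)\neq0$.

Let $X^{(n)}$ be the compression of $(\pi(z_1),\dots,\pi(z_d))$ to $\cH_n$, and let $y_n$ be the restriction of $y$ to $\cH_n^p$. By the Effros--Winkler separation theorem \cite{EW}, the levelwise closure $\overline K$ is defined by inequalities $\operatorname{Re}\sum T_j\otimes Y_j\leq I$. Unital completely positive maps preserve these inequalities, so $X^{(n)}\in\overline K$. In particular, $\|f(X^{(n)})\|\leq\|f\|_K$.

The operators $f(X^{(n)})$, extended by zero, converge $*$-strongly to $\rho(f)$ when $f$ is a polynomial. By density this holds for all $f\in\sO$. Consequently
\[ \|y_nF(X^{(n)})\|\to0,\qquad\|y_nh(X^{(n)})\|\to\|y\rho(h)\|>0. \]
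The functionals $\lambda_i^{(n)}(a)=y_na(X^{(n)})\xi_i$ are uniformly bounded on $\A(K)^p$ and converge pointwise to $\lambda_i$. Since $\partial_jF$ is a norm limit of algebraic tensors, the corresponding slices converge in norm. By \eqref{jacobian},
\[ Q_n=c_0F+\sum_{i=1}^rc_i\,(\lambda_i^{(n)}\otimes\id)\partial_{j_i}F \]
satisfies $\|I-Q_n\|_K<1/2$ for large $n$.

\emph{Exact zeros.} For a row $\zeta$ of $q$ functionals on $\cH_n$, put
\[ y_n(\zeta)=y_n+\zeta c_0(X^{(n)}),\qquad X^{(n)}_j(\zeta)=X^{(n)}_j+\sum_{i:\,j_i=j}\xi_i\,\zeta c_i(X^{(n)}), \]
and $\Psi_n(\zeta)=y_n(\zeta)F(X^{(n)}(\zeta))$. Since $K\Subset K'$, the maps $\Psi_n$ are holomorphic and uniformly bounded on a ball about $0$ whose radius is independent of $n$. For a functional $\eta$ on $\cH_n$ we have
\[ y_n\Delta_jF(X^{(n)},X^{(n)})[\xi_i\eta]=\eta\,\big((\lambda_i^{(n)}\otimes\id)\partial_jF\big)(X^{(n)}). \]
Therefore $\Psi_n'(0)\zeta=\zeta Q_n(X^{(n)})$, and $\|\Psi_n'(0)-I\|\leq1/2$.

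By the Cauchy estimates, $\|\Psi_n'-I\|\leq3/4$ on a smaller ball, again of fixed radius. Since $\Psi_n(0)\to0$, the map $\zeta\mapsto\zeta-\Psi_n(\zeta)$ is a strict contraction of the ball $\|\zeta\|\leq4\|\Psi_n(0)\|$ into itself for large $n$. Its fixed point $\zeta_n$ satisfies $\Psi_n(\zeta_n)=0$, and $\|\zeta_n\|\to0$. The Cauchy estimates for $h$ then give $y_n(\zeta_n)h(X^{(n)}(\zeta_n))\neq0$ for large $n$.
\end{proof}

Applying the theorem to the columns of the identity matrix gives the following.

\begin{cor}
Let $\Omega$ be matrix convex. A matrix $F$ over $\sO(\Omega)$ has a right inverse over $\sO(\Omega)$ if and only if $F(X)$ is surjective at every matrix point $X\in\Omega$.
\end{cor}

\section{Universal skew fields of fractions}\label{sec:fields}

For star-shaped $\Omega$, the semifir $\sO(\Omega)$ has a universal skew field of fractions. Recall that the \emph{inner rank} of a $p\times q$ matrix is the least $r$ for which it is a product of a $p\times r$ matrix and an $r\times q$ matrix. A square matrix of maximal inner rank is \emph{full}. The next result extends \cite[Theorem 5.5]{AMS} from row-balls.

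\begin{cor}
If $\Omega$ is star-shaped, then the inclusion $\sO(\Omega)\subseteq\fps$ preserves inner rank. Every full matrix over $\sO(\Omega)$ is invertible at some point of $\Omega$.
\end{cor}
\begin{proof}
Suppose that $F\in\sO^{p\times q}$ has its columns in $B\fps^r$, where $B\in\fps^{p\times r}$. Put $J=\sO^p\cap B\fps^r$. The equation $Bg=h$ is solvable once each of its truncations is solvable, because decreasing sequences of finite dimensional affine spaces stabilize. So $J$ is closed.

If $h=Bg\in J$ and $g(0)=0$, write $g=\sum g_jz_j$. Then $Bg_j=S_jh\in J$, so $h\in J\fm$. Thus $\dim J/J\fm\leq r$. By Theorem \ref{thm:closed}, $J$ is free of rank at most $r$. Hence $F$ has inner rank at most $r$ over $\sO$.

A full matrix over $\sO$ is therefore full over the intermediate ring of uniformly analytic germs at $0$. By \cite[Theorem 5.7]{KVVol}, it is invertible at some point of every uniform neighbourhood of $0$.
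\end{proof}

Let $\sM_d$ be the universal skew field of $\sO_d$. Let $\sO_d^{\mathscr C}$ be the semifir of series $b^*(I-\sum A_jz_j)^{-1}c$, where the $A_j$ are compact operators on a Hilbert space and $b,c$ are vectors \cite{AMSreal}. Its universal skew field $\sM_d^{\mathscr C}$ contains $\sM_d$, and the two agree for $d=1$. The NC Poincar\'e problem asks whether they always agree \cite[Section 7]{AMS}. The obstruction we find is that the size of a denominator bounds the ranks of residues.

\begin{thm}\label{thm:poincare}
For $d\geq2$, the function
\[ f=\sum_{k=1}^\infty2^{-k}\sum_{i=1}^k(z_2/k)^i(1-z_1/k)^{-1}(z_2/k)^i \]
belongs to $\sO_d^{\mathscr C}$ but not to $\sM_d$.
\end{thm}
\begin{proof}
The $(k,i)$ term has a realization on $\C^{2i+1}$, with basis $e_0,\dots,e_{2i}$. Take $A_1=k^{-1}e_ie_i^*$, let $kA_2$ be the backward shift, let the other $A_j$ be zero, and take $b=2^{-k/2}e_0$ and $c=2^{-k/2}e_{2i}$. The direct sum of these realizations is compact, so $f\in\sO_d^{\mathscr C}$. The series converges locally uniformly wherever $X_1$ has no positive integer eigenvalue.

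Suppose that $f\in\sM_d$. Then $f=b^*P^{-1}c$ for some full $P\in\sO_d^{N\times N}$ and $b,c\in\C^N$ \cite[Section 5]{AMS}. The matrix $\left(\begin{smallmatrix}P&c\\b^*&f\end{smallmatrix}\right)$ is not invertible over $\sM_d^{\mathscr C}$, so it is not full over $\sO_d^{\mathscr C}$. Evaluating a factorization near $0$ and continuing analytically, we get $f(X)=b^*P(X)^{-1}c$ wherever both sides are defined. By the preceding corollary, $\det P$ is not identically zero on some level $n$. The same then holds on all multiples of that level.

Fix $k>N$, and let $B=e_1\otimes I_n\in\C^{kn\times n}$. Choose $X$ at level $kn$ such that $f(X)$ is defined and such that $P(X)$ and
\[ \Gamma=(B,X_2B,\dots,X_2^{k-1}B),\qquad\Gamma'=\operatorname{col}(B^*,B^*X_2,\dots,B^*X_2^{k-1}) \]
are invertible. Each condition fails only on a proper analytic subset; for the last two, consider the block cyclic shift. For small $t>0$, choose $Y_t$ within $t^2$ of $(k(1-t)I_n,0,\dots,0)$ with $P(Y_t)$ invertible. Define $Z_t$ by
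\[ Z_{t,2}=\begin{pmatrix}X_2&B&0\\0&Y_{t,2}&B^*\\0&0&X_2\end{pmatrix},\qquad Z_{t,j}=X_j\oplus Y_{t,j}\oplus X_j\quad(j\neq2). \]

As $t\to0$, the matrix $t(1-Z_{t,1}/k)^{-1}$ tends to the projection onto the middle block. The resolvents for all other indices stay uniformly bounded. So $tf(Z_t)$ converges, and the upper right block of its limit is
\[ 2^{-k}\sum_{i=1}^kk^{-2i}X_2^{i-1}BB^*X_2^{i-1}=\Gamma\,\operatorname{diag}\big(2^{-k}k^{-2i}I_n\big)_{i=1}^k\,\Gamma'. \]
This matrix has rank $kn$.

On the other hand, $P(Z_t)$ is bounded and block upper triangular, with diagonal blocks $P(X)$, $P(Y_t)$, $P(X)$. Let $P_t$ be obtained by replacing the middle block with the identity. Then $P_t^{-1}$ is bounded, and $P(Z_t)^{-1}-P_t^{-1}$ has rank at most $Nn$. Hence $\lim tf(Z_t)$ is a limit of matrices of rank at most $Nn$. This contradicts $k>N$.
\end{proof}

\section{Outlook}\label{sec:outlook}

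Our domains contain a scalar point and are exhausted by cells. We have not treated domains without scalar points. Nor do our methods cover Taylor's $\ell^1$ algebras \cite{Taylor}, whose norms do not come from the Haagerup tensor product. The Nullstellensatz uses matrix convexity to keep compressions inside the domain, and we do not know the largest class of domains for which it holds.

Theorem \ref{thm:main} reduces the semifir property to the freeness of finitely generated projective modules, and the obstruction in Example \ref{eg:torus} is topological. This suggests looking for an Oka principle.

\begin{quest}
Can the finitely generated projective $\sO(\Omega)$-modules be classified by topological data on the levels of $\Omega$?
\end{quest}

\end{document}
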